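\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title[Circular units and $L$-values modulo $\ell$]{Signatures of Circular Units and Non-vanishing of Dirichlet $L$-values Modulo $\ell$}
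\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove positive-proportion versions of the Davis--Taussky conjecture, and of its analogue modulo other primes, that do not require Sophie Germain primes. For all but finitely many primes $\ell$, there are infinitely many primes $q$ such that asymptotically at least half of the values $L(0,\chi)$, with $\chi$ odd of conductor $q$, are $\ell$-adic units. Under the generalized Riemann hypothesis we obtain a positive proportion for every $\ell$. For $\ell=2$, this says that the unit signature rank of $\QQ(\zeta_q)^+$ is at least a constant times the degree, for infinitely many primes $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=2n+1$ be a prime, with $n>1$ odd, and let $L=\QQ(\zeta_q)^+$, a totally real field of degree $n$. The signatures of the circular units of $L$ form a subspace of $\FF_2^n$, whose dimension we denote by $s(q)$. The dimension $\rho_\infty$ of the group of totally positive units modulo squares satisfies
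$$\rho_\infty\leq n-s(q).$$
In \cite{DLW}, Daniels, Lozano-Robledo, and Wallace bound the Mordell--Weil rank of hyperelliptic jacobians attached to $L$, for $n$ prime, in terms of $\rho_\infty$ and the narrow class group of $L$. Their best bound rests on the Davis--Taussky conjecture, which predicts that $s(q)=n$ whenever $n$ is prime.

This conjecture is the case $\ell=2$ of a general question about $L$-values. Fix a prime $\ell$ and an embedding $\overline{\QQ}\hookrightarrow\overline{\QQ}_\ell$, and put
$$N_\ell(q)=\#\{\chi \bmod q : \chi \text{ is odd and not quadratic, and } \tfrac12L(0,\chi) \text{ is an $\ell$-adic unit}\}.$$
Then $N_\ell(q)\leq n-1$, and $s(q)=1+N_2(q)$ (see Proposition \ref{prop-sign}). Our subject is lower bounds for $N_\ell(q)$, with $\ell$ fixed and $q$ large. The model is the following result of Davis.

\begin{thm}[\cite{davis}]\label{thm-davis}
If $n$ is prime and $2$ is a primitive root modulo $n$, then $s(q)=n$.
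\end{thm}

Estes \cite{estes}, Stevenhagen \cite{stevenhagen}, and Mets\"ankyl\"a \cite{metsankyla} extended this theorem, but their results also need $q-1$ to be a small multiple of a prime. For general $q$, the published bounds are far from the expected size. Dummit, Dummit, and Kisilevsky \cite{DDK} showed that $s(q)\gg\log q$. For odd $\ell$, Burungale and Sun \cite{BS} found about $q^{1/2}$ characters whose $L$-value is non-zero modulo $\ell$. Washington's theorem \cite{wash78} gives much more for the conductors $q^k$ with $q$ fixed, but it does not apply when the prime varies. We know of no earlier result that gives a positive proportion, for a fixed $\ell$, along an infinite sequence of prime conductors.

In this article we obtain the proportion $1/2$. When $\ell\nmid q-1$, we write $A(\chi)$ for the $\chi$-eigenspace of $\Cl(\QQ(\zeta_q))\otimes\overline{\FF}_\ell$.

\begin{thm}\label{thm-main}
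For all but finitely many primes $\ell$, there are infinitely many primes $q=2n+1$, with $n$ odd and prime to $\ell$, such that
$$N_\ell(q)\geq \frac n2-n^{7/8}.$$
Further, for these $q$ we have $A(\chi)=0$ for at least $n/2-n^{7/8}$ of the $n$ odd characters $\chi$, and for at least $n/2-n^{7/8}$ of the $n$ even characters.
\end{thm}

The proof uses one recent result, namely a zero-free strip for Hecke $L$-functions from the preprint \cite{openai}, stated below as Theorem \ref{thm-strip}. The other inputs are classical. As in the work of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} on primitive roots, the argument does not identify the exceptional primes $\ell$, so we cannot rule out that $2$ is one of them. Under the Riemann hypothesis for Dedekind zeta functions (GRH), a positive proportion holds with no exceptions.

\begin{thm}\label{thm-grh}
Assume GRH. There is an absolute constant $c>0$ such that, for every prime $\ell$ and all $x\geq x_0(\ell)$, at least $cx/(\log x)^2$ primes $q\leq x$ with $q\equiv 3\bmod 4$ satisfy $N_\ell(q)\geq cq$. In particular, $s(q)\geq cq$ for infinitely many primes $q$.
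\end{thm}

We do not prove the Davis--Taussky conjecture itself. Remark \ref{rem-limit} explains why the method stops at $1/2$.

The article is arranged as follows. In Section \ref{sec-step} we show that, when $n$ has few prime factors, some character of order exactly $q-1$ has a unit $L$-value. Conjugating by Frobenius gives $N_\ell(q)\geq\ord_n(\ell)$, the multiplicative order of $\ell$ modulo $n$. In Section \ref{sec-sg} we recover Theorem \ref{thm-davis}. In Section \ref{sec-two} we combine Chen's sieve with the Chebotarev theorem to make $\ord_n(\ell)$ large, and we prove Theorems \ref{thm-main} and \ref{thm-grh}. Section \ref{sec-examples} contains two examples.

\section{Step Functions Modulo $\ell$}\label{sec-step}

Throughout this section, $q=2n+1$ is prime, $n>1$ is odd, and $\ell$ is a prime not dividing $nq$. Let $G=(\ZZ/q\ZZ)^\times$, and let $C$ be the subgroup of squares. Thus $C$ is cyclic of order $n$, and $G=C\times\{\pm1\}$. Since $\ell\nmid n$, we may identify the characters of $C$ with their reductions, which take values in $\overline{\FF}_\ell^\times$. A character of $C$ is \emph{faithful} if it has order $n$. We write $\|t\|$ for the distance from $t$ to the nearest integer.

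\begin{defn}
Let $m\geq2$. A \emph{step function of denominator $m$} is a locally constant function $f\colon\RR\setminus\frac1m\ZZ\to\FF_\ell$ of period $1$, such that:
\begin{enumerate}
\item $f$ takes different values on the two sides of $j/m$, whenever $\gcd(j,m)=1$;
\item $f(-t)=\varepsilon f(t)+e$, for some constants $\varepsilon=\pm1$ and $e\in\FF_\ell$.
\end{enumerate}
If $q\nmid m$ and $\psi$ is a character of $C$, we put $\widehat f(\psi)=\sum_{a\in C}\psi(a)f(a/q)\in\overline{\FF}_\ell$.
\end{defn}

Since $f$ takes values in $\FF_\ell$, we have
\begin{equation}\label{eq-frob}
\widehat f(\psi^\ell)=\widehat f(\psi)^\ell.
\end{equation}

\subsection{Independence of dilates}

The next lemma is proved by moving one argument across a discontinuity while the other values stay fixed. This device goes back to \cite{FW} and \cite{wash78}.

\begin{lemma}\label{lem-indep}
Let $f$ be a step function of denominator $m$. Let $a_1,\dots,a_k\in G$ be distinct modulo $\pm1$, and let $c_1,\dots,c_k\in\FF_\ell^\times$. If $\lceil 2km\log_2q\rceil^k<q$, then the function
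$$F(y)=\sum_{i=1}^kc_if(a_iy/q)$$
is not constant on $G$.
\end{lemma}

\begin{proof}
Put $Q=\lceil 2km\log_2q\rceil$. By Dirichlet's approximation theorem, there are an integer $z$ with $1\leq z\leq Q^k<q$, and integers $b_i\equiv a_iz\bmod q$, such that $|b_i|<q/Q$. The numbers $|b_i|$ are non-zero and distinct. We may assume that $b=|b_1|$ is the largest. Note that $mb<q$.

We claim that there is an integer $j$, with $1\leq j<mb$ and $\gcd(j,mb)=1$, such that
\begin{equation}\label{eq-far}
\|jb_i/b\|>m/Q\qquad\text{for } 2\leq i\leq k.
\end{equation}
Fix $i\geq2$. Since $0<|b_i|<b$, the denominator $d$ of $b_i/b$ satisfies $2\leq d<q/2$. As $j$ runs over $(\ZZ/mb\ZZ)^\times$, the class of $jb_i/b$ in $\RR/\ZZ$ takes each of the $\varphi(d)$ values of exact order $d$ equally often. At most $2dm/Q$ of these values lie within $m/Q$ of $0$. If $d$ has $\nu$ prime factors, then
$$\frac d{\varphi(d)}\leq\prod_{h=2}^{\nu+1}\frac h{h-1}=\nu+1\leq\log_2q.$$
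Hence \eqref{eq-far} fails at $i$ for a proportion at most $2m(\log_2q)/Q\leq1/k$ of all $j$. There are $k-1$ values of $i$, so the claim follows.

Let $t_0=j/(mb)$ and $y=\lfloor qt_0\rfloor$. Since $2\leq mb<q$, the number $qt_0$ is not an integer, and $1\leq y\leq q-2$. Let $t$ move from $y/q$ to $(y+1)/q$. For $i\geq2$ we have $|mb_it-jb_i/b|<m/Q$, so $mb_it$ is never an integer, and $f(b_it)$ does not change. On the other hand, $mb_1t$ moves by less than $1$ and passes through the integer $\pm j$, which is prime to $m$. Thus $f(b_1t)$ changes exactly once, and $F(zy)\neq F(z(y+1))$.
\end{proof}

\begin{thm}\label{thm-faithful}
Let $f$ be a step function of denominator $m$. Suppose that $n$ has $\nu$ distinct prime factors, put $k=2^\nu$, and assume that $\lceil 2km\log_2q\rceil^k<q$. Then $\widehat f(\psi)\neq0$ for at least $\ord_n(\ell)$ faithful characters $\psi$ of $C$.
\end{thm}

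\begin{proof}
For each prime $p\mid n$, choose $h_p\in C$ of order $p$. For a set $I$ of such primes, put $h_I=\prod_{p\in I}h_p$. These $k$ elements of $C$ are distinct, so they are distinct modulo $\pm1$. By Lemma \ref{lem-indep}, the function
$$F(y)=\sum_I(-1)^{|I|}f(h_Iy/q)$$
is not identically zero on $G$. Its coefficients add up to zero, so $F(-y)=\varepsilon F(y)$. Hence $F$ is not identically zero on $C$. By Fourier inversion, there is a character $\psi$ such that
$$0\neq\sum_{y\in C}\psi(y)F(y)=\widehat f(\psi)\prod_{p\mid n}\left(1-\psi(h_p)^{-1}\right).$$
Thus $\widehat f(\psi)\neq0$, and $\psi$ is faithful because no $h_p$ is in its kernel. By \eqref{eq-frob}, the same holds for $\psi^\ell,\psi^{\ell^2},\dots$, and this gives $\ord_n(\ell)$ distinct characters.
\end{proof}

\subsection{$L$-values and totally positive units}

Let $u$ be the step function of denominator $2$ that equals $1$ on $(0,1/2)$ and $0$ on $(1/2,1)$. It satisfies $u(-t)=1-u(t)$. The two propositions below are classical, and we include the proofs to fix normalizations.

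\begin{prop}\label{prop-sign}
Let $\chi$ be an odd character modulo $q$ that is not quadratic, and let $\psi=\chi|_C$.
\begin{enumerate}
\item If $\widehat u(\psi)\neq0$, then $\frac12L(0,\chi)$ is an $\ell$-adic unit. The converse holds if $\ell=2$.
\item We have $s(q)=1+N_2(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $-L(0,\chi)=B_{1,\chi}=\sum_{a\in G}\chi(a)\{a/q\}$. Regard $u$ as integer-valued, and sum the identity $\{2a/q\}=2\{a/q\}-1+u(a/q)$ against $\chi$. This gives $(\overline\chi(2)-2)B_{1,\chi}=\sum_{a\in G}\chi(a)u(a/q)$. Pairing $a$ with $-a$, and using that $\psi$ is non-trivial, we obtain
$$(2-\overline\chi(2))\cdot\tfrac12L(0,\chi)=\sum_{a\in C}\psi(a)u(a/q).$$
If $\ell$ is odd, both factors on the left are $\ell$-integral. If $\ell=2$, the first factor is a unit. This proves (1).

For (2), let $\ell=2$. The circular units of $L$ are generated by $-1$ and by $\xi_b=(\zeta_q^b-\zeta_q^{-b})/(\zeta_q-\zeta_q^{-1})$, for $b\in C$. The real embeddings of $L$ are indexed by $a\in C$, and they send $\xi_b$ to $\sin(2\pi ab/q)/\sin(2\pi a/q)$. Hence the signature of $\xi_b$ is the function $a\mapsto u(ab/q)-u(a/q)$, whose Fourier coefficient at $\psi$ is $(\psi(b)^{-1}-1)\widehat u(\psi)$. The signature of $-1$ is the constant function $1$. The space of signatures is stable under $C$, so its dimension is the number of $\psi$ at which some signature has a non-zero Fourier coefficient. By (1), this number is $1+N_2(q)$.
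\end{proof}

\subsection{Class groups}

Now let $\ell$ be odd, and define $v(t)=\sum_{1\leq j<\ell t}j^{-1}\in\FF_\ell$ for $0<t<1$. Since $\sum_{j=1}^{\ell-1}j^{-1}=0$, the periodic extension of $v$ is even. Thus $v$ is a step function of denominator $\ell$.

\begin{prop}\label{prop-class}
Let $\ell$ be odd, and let $\chi$ be a character modulo $q$ such that $\psi=\chi|_C$ is non-trivial.
\begin{enumerate}
\item If $\chi$ is odd and $\widehat u(\psi)\neq0$, then $A(\overline\chi)=0$.
\item If $\chi$ is even and $\widehat v(\psi)\neq0$, then $A(\chi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Stickelberger's theorem \cite[Theorem 6.10]{washbook}, the number $qB_{1,\chi}$ annihilates $A(\overline\chi)$. So (1) follows from Proposition \ref{prop-sign}.

For (2), let $\omega$ be the Teichm\"uller character modulo $\ell$. Write the units modulo $q\ell$ as $\ell a-qj$, with $0<a<q$ and $0<j<\ell$. The fractional part of $a/q-j/\ell$ is $a/q-j/\ell$ if $j<\ell a/q$, and it is larger by $1$ otherwise. Since $\chi$ and $\omega$ are non-trivial, it follows that
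$$B_{1,\chi\omega^{-1}}=-\chi(\ell)\omega^{-1}(-q)\sum_{a=1}^{q-1}\chi(a)\sum_{1\leq j<\ell a/q}\omega^{-1}(j).$$
The double sum reduces to $2\widehat v(\psi)$, so $B_{1,\chi\omega^{-1}}$ is a unit.

Let $A'=\Cl(\QQ(\zeta_{q\ell}))\otimes\overline{\FF}_\ell$. By Stickelberger's theorem, $(a-\omega\overline\chi(a))B_{1,\chi\omega^{-1}}$ annihilates $A'(\omega\overline\chi)$ for every $a$ prime to $q\ell$. Choosing $a$ with $\chi(a)\neq1$ shows that $A'(\omega\overline\chi)=0$. The degree of $\QQ(\zeta_{q\ell})$ is prime to $\ell$. Therefore $A(\chi)\cong A'(\chi)$, and Leopoldt's reflection theorem \cite{leopoldt} gives $\dim A'(\chi)\leq\dim A'(\omega\overline\chi)=0$.
\end{proof}

Each character of $C$ has exactly one odd and one even extension to $G$. Applying Theorem \ref{thm-faithful} to $u$ and $v$, we obtain the following corollary.

\begin{cor}\label{cor-order}
Suppose that $n$ has at most two prime factors, and that $q$ is sufficiently large in terms of $\ell$. Then $N_\ell(q)\geq\ord_n(\ell)$. If $\ell$ is odd, then $A(\chi)=0$ for at least $\ord_n(\ell)$ odd characters, and for at least $\ord_n(\ell)$ even characters.
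\end{cor}

\section{The Sophie Germain Case}\label{sec-sg}

When $n$ is prime, every non-trivial character of $C$ is faithful, and Lemma \ref{lem-indep} is not needed. What remains is, in essence, the argument of Davis.

\begin{proof}[Proof of Theorem \ref{thm-davis}]
For every prime $q\geq7$, the square $\lfloor\sqrt q\rfloor^2$ lies between $q/2$ and $q$. Since also $1\in C$, the function $u(a/q)$ is not constant on $C$. Hence $\widehat u(\psi)\neq0$ for some non-trivial $\psi$. By \eqref{eq-frob} with $\ell=2$, this holds for all non-trivial $\psi$, and Proposition \ref{prop-sign} gives $s(q)=n$.
\end{proof}

\section{Primes $q=2n+1$, where $n$ has at Most Two Prime Factors}\label{sec-two}

In this section we construct primes $q$ for which Corollary \ref{cor-order} gives a linear bound. The letters $p$ and $r$ denote primes, $x$ is large, and $\cL=\log x$. Implied constants are absolute unless a subscript indicates otherwise.

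We use the Brun--Titchmarsh inequality, and the following standard case of the upper bound sieve \cite[Chapter 2]{HR}. If $m$ is $1$ or a prime, $t\geq2$, and $1\leq k\leq t^{2/3}$, then
\begin{equation}\label{eq-twin}
\#\{p\leq t: p\equiv b\bmod k,\ 2mp+1\text{ is prime}\}\ll\frac{k}{\varphi(k)^2}\cdot\frac{t}{(\log t)^2}.
\end{equation}

\subsection{Chen's sieve}

We need Chen's theorem \cite{chen} in a fixed progression, with a constant that does not depend on the modulus.

\begin{prop}\label{prop-chen}
Let $R\geq3$, let $M=2\prod_{r\leq R}r$, and let $Y=Mx/(\varphi(M)\cL)^2$. For $x\geq x_0(R)$, there are at least $Y/20$ square-free integers $n\leq x$ such that $n\equiv-1\bmod M$, the number $2n+1$ is prime, and $n$ has at most two prime factors, each at least $x^{1/8}$.
\end{prop}

\begin{proof}
We follow Chen's argument, in the form given in \cite[Chapter 10]{nathanson}, and keep track of $M$. Let $\cA$ be the set of $n\leq x$ with $n\equiv-1\bmod M$ and $2n+1$ prime. No element of $\cA$ has a prime factor $r\leq R$. Put
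$$z=x^{1/8},\qquad y=x^{1/3},\qquad X=\frac{\li(2x)}{\varphi(2M)}\sim\frac{x}{\varphi(M)\cL},\qquad V(z)=\prod_{R<p<z}\left(1-\frac1{p-1}\right).$$
For $d$ prime to $M$, the set $\cA_d$ of multiples of $d$ in $\cA$ has $X/\varphi(d)$ elements, up to a remainder. Since $M$ is fixed, the Bombieri--Vinogradov theorem controls these remainders up to level $x^{1/2-o(1)}$.

Let $S(\cdot,z)$ count the elements with no prime factor below $z$. Let $\mathcal B$ be the set of numbers $2p_1p_2p_3+1$ such that $z\leq p_1<y\leq p_2\leq p_3$, and such that $p_1p_2p_3$ is at most $x$ and is congruent to $-1$ modulo $M$. A square-free $n\in\cA$ with at least three prime factors, none below $z$, either has two prime factors below $y$, or satisfies $2n+1\in\mathcal B$. Hence the number we want is at least
\begin{equation}\label{eq-chen}
S(\cA,z)-\frac12\sum_{z\leq p<y}S(\cA_p,z)-\frac12S(\mathcal B,y)-O(x^{7/8}).
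\end{equation}
By the prime number theorem in progressions, $\#\mathcal B\sim\kappa X$, where
$$\kappa=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt<0.364.$$
By the bilinear form of the Bombieri--Vinogradov theorem, $\mathcal B$ has the same densities $1/\varphi(d)$ and the same level as $\cA$.

The upper function of the linear sieve is $2e^\gamma/s$ for $1\leq s\leq3$, and the lower function is $2e^\gamma\log(s-1)/s$ for $2\leq s\leq4$. Therefore, up to factors $1+o(1)$,
\begin{align*}
S(\cA,z)&\geq\tfrac12e^\gamma XV(z)\log3,\\
\sum_{z\leq p<y}S(\cA_p,z)&\leq XV(z)\int_{1/8}^{1/3}\frac{2e^\gamma}{4-8t}\,\frac{dt}t=\tfrac12e^\gamma XV(z)\log6,\\
S(\mathcal B,y)&\leq\tfrac43e^\gamma\kappa XV(y)=\tfrac12e^\gamma\kappa XV(z).
\end{align*}
We have $\log3-\frac12\log6-\frac12\kappa>0.02$. Moreover, Mertens' theorem gives
$$\tfrac12e^\gamma XV(z)\sim4Y\prod_{p>R}\left(1-\frac1{(p-1)^2}\right),$$
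and the product exceeds $0.66$. Thus \eqref{eq-chen} exceeds $Y/20$ for large $x$.
\end{proof}

\begin{defn}
Let $\cN=\cN(x)$ be the set of $n\leq x$ such that $n\equiv3\bmod4$, the number $2n+1$ is prime, every prime factor of $n$ is at least $x^{1/8}$, and either $n$ is prime, or $n=pp'$ with primes $p<p'$ and $\gcd(p-1,p'-1)=2$.
\end{defn}

\begin{cor}\label{cor-chen}
There is an absolute constant $c_0>0$ such that $\#\cN\geq c_0x/\cL^2$ for all large $x$.
\end{cor}

\begin{proof}
Let $n=pp'$, with $p<p'$, be counted in Proposition \ref{prop-chen}. Since $n\equiv-1\bmod M$, the number $\gcd(p-1,p'-1)$ is not divisible by $4$ or by an odd prime $r\leq R$. So we only have to discard those $n$ with $p\equiv p'\equiv1\bmod r$ for some $r>R$.

Suppose that $r\leq x^{1/16}$. Given $p\leq x^{1/2}$, the prime $p'$ lies in a single class modulo $Mr$, so \eqref{eq-twin} leaves $O(Y/(rp))$ choices for it. By the Brun--Titchmarsh inequality, the sum of $1/p$ over $p\equiv1\bmod r$ in $[x^{1/8},x^{1/2}]$ is $O(1/r)$. These $r$ therefore account for $O(Y/R)$ values of $n$.

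For any $r$, there are $O(x\cL/r^2)$ pairs of positive integers $a,b$ with $(1+ar)(1+br)\leq x$. Hence the primes $r>x^{1/16}$ account for $O(x^{15/16}\cL)$ values of $n$. The result follows by taking $R$ to be a large absolute constant.
\end{proof}

\subsection{Kummer extensions}

For $p\neq\ell$, let $i_p(\ell)=(p-1)/\ord_p(\ell)$. For $p\nmid w\ell$, the integer $w$ divides $i_p(\ell)$ if and only if $p$ splits completely in $\QQ(\zeta_w,\ell^{1/w})$. Following Hooley \cite{hooley}, we treat the possible divisors of $i_p(\ell)$ according to their size. For the divisors up to a small power of $x$, we use the following theorem, which was proved in \cite{openai} for a similar purpose. It is also a consequence of GRH.

\begin{thm}[{\cite[Theorem 1.2]{openai}}]\label{thm-strip}
Let $F$ be a cyclotomic field containing the $12$-th roots of unity. Then no Hecke $L$-function attached to a character of $F$ of finite order has a zero with $\operatorname{Re}s>1-10^{-6}$.
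\end{thm}

From now on, $\theta=1-10^{-6}$ and $\eta=10^{-8}$.

\begin{lemma}\label{lem-cheb}
Let $\Lambda$ be a finite set of primes, let $E=\QQ(\zeta_w,\ell^{1/w}:\ell\in\Lambda)$, and let $\Delta=2w\prod_{\ell\in\Lambda}\ell$. Suppose that $[E:\QQ]\leq x^\eta$. Let $\cC,\cC'\subseteq\Gal(E/\QQ)$ be unions of conjugacy classes, of densities $\beta$ and $\beta'$. Then the number of $n=pp'\in\cN$ with $p<p'$, $\Frob_p\subseteq\cC$, and $\Frob_{p'}\subseteq\cC'$ is
$$O\left(\frac{\Delta}{\varphi(\Delta)}\,\beta\beta'\,\frac{x}{\cL^2}\right)+O_\Lambda(x^{1-6\eta}).$$
The same bound, with $\beta=1$, holds for the number of primes $n\in\cN$ with $\Frob_n\subseteq\cC'$.
\end{lemma}

\begin{proof}
Let $d\leq x^\eta$ be prime to $\Delta$, let $K=E(\zeta_d)$, and let $N=[K:\QQ]\leq x^{2\eta}$. The field $K'=E(\zeta_{12wd})$ is abelian over $\QQ(\zeta_{12wd})$. By Theorem \ref{thm-strip}, $\zeta_{K'}$ has no zero with $\operatorname{Re}s>\theta$. The quotient $\zeta_{K'}/\zeta_K$ is entire, by the Aramata--Brauer theorem. Hence all non-trivial zeros $\rho$ of $\zeta_K$ satisfy $1-\theta\leq\operatorname{Re}\rho\leq\theta$.

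We insert this bound in the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, just as they insert GRH. It follows that, for each conjugacy class of $\Gal(K/\QQ)$, the Chebotarev theorem for primes up to $t$ holds with error
$$O\left(t^\theta(\log t)(\log|D_K|+N\log t)\right).$$
Only primes dividing $d\Delta$ ramify in $K$, so $\log|D_K|\ll_\Lambda N\cL$ by \cite[Proposition 6]{serre}. Also, $E$ and $\QQ(\zeta_d)$ are linearly disjoint, because no prime ramifies in both. For $x^{1/8}\leq t\leq x$ we have $t^\theta\leq tx^{-12.5\eta}$. Summing over at most $N$ classes, we find for such $t$, and for $a$ prime to $d$, that
\begin{equation}\label{eq-cheb}
\#\{p'\leq t:\Frob_{p'}\subseteq\cC',\ p'\equiv a\bmod d\}=\frac{\beta'\li(t)}{\varphi(d)}+O_\Lambda(tx^{-8\eta}).
\end{equation}

Let $m\leq x^{1/2}$ be $1$ or a prime. We sift the numbers $2mp'+1$ by the primes below $x^{\eta/2}$ that do not divide $m\Delta$, using \eqref{eq-cheb} and an upper bound sieve of level $x^\eta$. The number of $p'\leq x/m$ with $\Frob_{p'}\subseteq\cC'$ and $2mp'+1$ prime is therefore
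$$O\left(\frac{\Delta}{\varphi(\Delta)}\cdot\frac{\beta'x}{m\cL^2}\right)+O_\Lambda\left(\frac{x^{1-6\eta}}m\right).$$
The case $m=1$ is the second assertion. For the first, we sum over the primes $m=p\in[x^{1/8},x^{1/2}]$ with $\Frob_p\subseteq\cC$. By \eqref{eq-cheb} for $\cC$ and $d=1$, the sum of their reciprocals is $O(\beta)+O_\Lambda(x^{-8\eta}\cL)$.
\end{proof}

\begin{cor}\label{cor-medium}
There is an absolute constant $C_1$ with the following property. Fix a prime $\ell$ and an integer $B\geq2$. Then at most $(C_1/B+o(1))x/\cL^2$ elements $n\in\cN$ have a prime factor $p$ such that $i_p(\ell)$ is divisible by a prime power $w$ with $B<w\leq x^{\eta/2}$.
\end{cor}

\begin{proof}
For such $w$, the degree of $\QQ(\zeta_w,\ell^{1/w})$ is $w\varphi(w)$ or $w\varphi(w)/2$, so it lies between $w^2/4$ and $x^\eta$. Moreover, $\Delta=2w\ell$ has at most three prime factors. We apply Lemma \ref{lem-cheb} with one of $\cC,\cC'$ equal to $\{1\}$ and the other equal to the whole group. Each $w$ accounts for $O(x/(w\cL)^2)+O_\ell(x^{1-6\eta})$ values of $n$, and we sum over $w$.
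\end{proof}

For the large divisors we use the lemma of Gupta and Murty.

\begin{lemma}[\cite{GM}]\label{lem-gm}
Let $\ell_1,\dots,\ell_k$ be distinct primes, and let $y\geq1$. The number of primes $p$ such that $\ell_1,\dots,\ell_k$ generate a subgroup of $\FF_p^\times$ of order at most $y$ is $O_{\ell_1,\dots,\ell_k}(y^{1+1/k})$.
\end{lemma}

\begin{proof}
For such $p$, two of the products $\prod\ell_i^{e_i}$ with $0\leq e_i\leq y^{1/k}$ are congruent modulo $p$. So $p$ divides the numerator of a non-zero number $\prod\ell_i^{e_i}-1$ with $|e_i|\leq y^{1/k}$. There are $O_k(y)$ such numerators, and each has $O_{\ell_1,\dots,\ell_k}(y^{1/k})$ prime factors.
\end{proof}

\begin{cor}\label{cor-large}
Let $T_0=16/\eta^2$, and fix a finite set $\Lambda$ of primes. For all but $o(x/\cL^2)$ elements $n\in\cN$, there are at most $T_0$ primes $\ell\in\Lambda$ such that, for some $p\mid n$, the index $i_p(\ell)$ has a prime factor $r>x^{\eta/2}$.
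\end{cor}

\begin{proof}
Let $k=4/\eta$. Call a prime $p\in[x^{1/8},x]$ \emph{exceptional} if a single prime $r>x^{\eta/2}$ divides $i_p(\ell)$ for $k$ different $\ell\in\Lambda$. These $k$ primes then generate a subgroup of $\FF_p^\times$ of order at most $px^{-\eta/2}$. By Lemma \ref{lem-gm}, the number of exceptional primes up to $t\leq x$ is
$$\ll_\Lambda(tx^{-\eta/2})^{1+1/k}\leq tx^{-\eta/4}.$$
Hence only $O_\Lambda(x^{1-\eta/4}\cL)$ integers up to $x$ have an exceptional prime factor. Any other $n\in\cN$ has at most two prime factors $p$. Each $p-1$ has at most $2/\eta$ prime factors $r>x^{\eta/2}$, and each pair $(p,r)$ accounts for fewer than $k$ elements of $\Lambda$.
\end{proof}

\subsection{The proportion $1/2$}

The constant $T_0$ does not depend on $\Lambda$. This allows us to take $\Lambda$ so large that the small divisors of the index can be avoided as well.

\begin{thm}\label{thm-primroot}
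There is an absolute constant $c_1>0$ such that all but finitely many primes $\ell$ have the following property. For arbitrarily large $x$, there are at least $c_1x/\cL^2$ elements $n\in\cN(x)$ such that $\ell$ is a primitive root modulo every prime factor of $n$.
\end{thm}

\begin{proof}
For an integer $B\geq2$, put $W=\prod_{r\leq B}r$ and $\delta=(\varphi(W)/W)^2$. Since $\delta\gg(\log B)^{-2}$, we can fix $B$ so that $C_1/B\leq c_0\delta/16$. Let $c_1=c_0\delta/20$, and suppose that infinitely many primes fail to have the property. Let $T\geq4T_0/\delta$ be a large integer, to be chosen below. Choose a set $\Lambda$ of $T$ failing primes, all larger than $B$, such that $\sum_{\ell\in\Lambda}1/\ell\leq1/2$.

For $n\in\cN$, let $Z(n)$ be the number of $\ell\in\Lambda$ such that $i_p(\ell)$ is prime to $W$ for every $p\mid n$. We first show that $Z(n)$ is usually large.

Let $E=\QQ(\zeta_W,\ell^{1/W}:\ell\in\Lambda)$. Each $\ell\in\Lambda$ is unramified in the field generated by $\zeta_W$ and the other radicals. By Eisenstein's criterion, $[E:\QQ]=\varphi(W)W^T$. Thus the formulas
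$$\sigma(\zeta_W)=\zeta_W^a,\qquad\sigma(\ell^{1/W})=\zeta_W^{b_\ell}\ell^{1/W}$$
give a bijection between $\Gal(E/\QQ)$ and $(\ZZ/W\ZZ)^\times\times(\ZZ/W\ZZ)^\Lambda$. Say that $\ell$ is \emph{free} for $\sigma$ if $b_\ell\not\equiv0\bmod r$ for every $r\mid W$ with $a\equiv1\bmod r$. This means that $\sigma$ is non-trivial on $\QQ(\zeta_r,\ell^{1/r})$ for every $r\mid W$. So it depends only on the conjugacy class of $\sigma$, and $\ell$ is free for $\Frob_p$ if and only if $i_p(\ell)$ is prime to $W$.

Choose $\sigma,\sigma'\in\Gal(E/\QQ)$ independently and uniformly, and let $Z(\sigma,\sigma')$ be the number of $\ell\in\Lambda$ that are free for both. Conditionally on $a$ and $a'$, this is a binomial random variable with $T$ trials and success probability at least $\delta$. By Chebyshev's inequality, $Z(\sigma,\sigma')<\delta T/2$ with probability at most $4/(\delta T)$. The same holds for $Z(\sigma,\sigma)$, because $Z(\sigma,\sigma)\geq Z(\sigma,\sigma')$.

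We now sum Lemma \ref{lem-cheb} over the corresponding classes and pairs of classes. By our choice of $\Lambda$, we have $\Delta/\varphi(\Delta)\leq2W/\varphi(W)=2\delta^{-1/2}$. Therefore
$$\#\{n\in\cN:Z(n)<\delta T/2\}=O\left(\frac{x}{\delta^{3/2}T\cL^2}\right)+o\left(\frac x{\cL^2}\right),$$
where the implied constant is absolute. We choose $T$ so that the right side is at most $c_0x/(4\cL^2)$ for large $x$.

By Corollaries \ref{cor-chen} and \ref{cor-large}, at least $c_0x/(2\cL^2)$ elements $n\in\cN$ satisfy both $Z(n)\geq\delta T/2$ and the conclusion of Corollary \ref{cor-large}. For each of them, there are at least $\delta T/2-T_0\geq\delta T/4$ primes $\ell\in\Lambda$ such that, for every $p\mid n$, all prime factors of $i_p(\ell)$ lie in $(B,x^{\eta/2}]$. This gives at least $c_0\delta Tx/(8\cL^2)$ pairs $(n,\ell)$. By Corollary \ref{cor-medium}, at most $(c_0\delta/16+o(1))Tx/\cL^2$ of these pairs have $i_p(\ell)>1$ for some $p\mid n$.

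Hence, for every large $x$, at least $c_1Tx/\cL^2$ pairs remain, and some $\ell\in\Lambda$ occurs in at least $c_1x/\cL^2$ of them. Since $\Lambda$ is finite, the same $\ell$ does so for arbitrarily large $x$. This contradicts the choice of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\ell$ be an odd prime with the property in Theorem \ref{thm-primroot}. Let $n\in\cN(x)$ be one of the integers it provides, and let $q=2n+1$. The prime factors of $n$ are at least $x^{1/8}$. So, for large $x$, we have $\ell\nmid nq$, and $q$ is as large as we wish. If $n$ is prime, then $\ord_n(\ell)=\varphi(n)$. If $n=pp'$, then
$$\ord_n(\ell)=\operatorname{lcm}(p-1,p'-1)=\varphi(n)/2.$$
In both cases $\varphi(n)\geq n(1-2n^{-1/8})$, so $\ord_n(\ell)\geq n/2-n^{7/8}$. The theorem now follows from Corollary \ref{cor-order}.
\end{proof}

\subsection{Every prime $\ell$}

For a single prime $\ell$, we replace Corollary \ref{cor-large} with an adaptation of Hooley's argument.

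\begin{lemma}\label{lem-hooley}
Assume GRH, and fix a prime $\ell$. Only $o(x/\cL^2)$ elements $n\in\cN$ have a prime factor $p$ such that $i_p(\ell)$ is divisible by a prime $r>x^{\eta/2}$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\ell$, and $x^{1/8}\leq t\leq x$. Under GRH, the number of $p\leq t$ with $r\mid i_p(\ell)$ is $O(t/r^2+t^{1/2}\cL)$, by \cite{hooley}. Hence $O(t/\cL^4)$ primes $p\leq t$ have such a divisor with $x^{\eta/2}<r\leq p^{1/2}\cL^{-5}$. If $r>p^{1/2}\cL^5$, then $\ord_p(\ell)<t^{1/2}\cL^{-5}$, and Lemma \ref{lem-gm} with $k=1$ leaves $O(t/\cL^{10})$ primes $p\leq t$. The primes of these two kinds in $[x^{1/8},x]$ have reciprocal sum $O(\cL^{-3})$, so they divide $O(x/\cL^3)$ integers up to $x$.

It remains to treat the set $\mathcal P$ of primes $p\in[x^{1/8},x]$ such that $p\equiv1\bmod r$ for some $r$ with $p^{1/2}\cL^{-5}<r\leq p^{1/2}\cL^5$. For $p\in(t/2,t]$, the possible $r$ lie in $[\frac12t^{1/2}\cL^{-5},t^{1/2}\cL^5]$, and their reciprocal sum is $O(\epsilon)$, where $\epsilon=(\log\cL)/\cL$. We sum the Brun--Titchmarsh inequality and \eqref{eq-twin} over these $r$, and then over dyadic values of $t$. For $m\leq x^{1/2}$ equal to $1$ or a prime, we obtain
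$$\sum_{p\in\mathcal P}\frac1p\ll\epsilon,\qquad\#\{p\in\mathcal P:p\leq x/m,\ 2mp+1\text{ is prime}\}\ll\frac{\epsilon x}{m\cL^2}.$$
By the first bound and \eqref{eq-twin}, there are $O(\epsilon x/\cL^2)$ composite $n\in\cN$ whose smaller prime factor is in $\mathcal P$. Summing the second bound over $m=1$ and over the primes $m\in[x^{1/8},x^{1/2}]$, we find $O(\epsilon x/\cL^2)$ elements $n\in\cN$ whose largest prime factor is in $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-grh}]
Fix an integer $B\geq2$ with $C_1/B\leq c_0/4$, and let $I=\operatorname{lcm}(1,\dots,B)$. Both are absolute constants. Remove from $\cN$ the elements counted in Corollary \ref{cor-medium} and Lemma \ref{lem-hooley}. For large $x$, at least $c_0x/(2\cL^2)$ elements remain.

Let $n$ be one of them, and let $p\mid n$. We claim that $i_p(\ell)$ divides $I$. Otherwise, a prime power $r^j>B$ divides $i_p(\ell)$, and necessarily $r\leq x^{\eta/2}$. The least power of $r$ exceeding $B$ also divides $i_p(\ell)$, and it is at most $\max(r,B^2)\leq x^{\eta/2}$. But we removed all such $n$.

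If $n=pp'$, then $\gcd(\ord_p(\ell),\ord_{p'}(\ell))\leq2$. So, whether or not $n$ is prime, Corollary \ref{cor-order} gives
$$N_\ell(2n+1)\geq\ord_n(\ell)\geq\frac{\varphi(n)}{2I^2}\gg2n+1.$$
Replacing $x$ by $(x-1)/2$ proves the first assertion. The second follows from Proposition \ref{prop-sign}.
\end{proof}

\section{Examples}\label{sec-examples}

For the function $u$, and for $n$ with at most two prime factors, the size condition in Theorem \ref{thm-faithful} holds once $q\geq2^{37}$, independently of $\ell$. For smaller $q$, one can evaluate the function $F$ directly.

\begin{example}
Let $q=31$, so that $n=15$. We may take $h_3=5$ and $h_5=2$, and then
$$F(2)=u(2/31)-u(10/31)-u(4/31)+u(20/31)=-1.$$
Thus $N_\ell(31)\geq\ord_{15}(\ell)$ for all $\ell\neq3,5,31$. If $\ell\equiv2$ or $8\bmod15$, then $\ell$ is a primitive root modulo $3$ and modulo $5$. In that case, this single evaluation shows that at least four of the eight characters of order $30$ have $\frac12L(0,\chi)$ an $\ell$-adic unit.
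\end{example}

\begin{example}
Let $q=47$, so that $n=23$. The relative class number of $\QQ(\zeta_{47})$ is $5\cdot139$ (see the tables in \cite{washbook}), and the factor $5$ comes from the quadratic character. Since $\ord_{23}(139)=1$, the class number formula gives $N_{139}(47)=21$. Hence a character of order $q-1$ can have a non-unit $L$-value, and different Frobenius orbits can behave differently.
\end{example}

\begin{remark}\label{rem-limit}
If $n=pp'$, then $(\ZZ/n\ZZ)^\times$ is not cyclic. The faithful characters of $C$ therefore form at least two Frobenius orbits, and Theorem \ref{thm-faithful} guarantees only one of them. For the composite $n$ in Theorem \ref{thm-primroot} there are exactly two, and complex conjugation exchanges them. When $n$ is prime and $\ell=2$, Estes \cite{estes} was able to treat two conjugate orbits together. An analogue of his result for $n=pp'$ and odd $\ell$ would raise the proportion of unit $L$-values in Theorem \ref{thm-main} from $1/2$ to $1$. We have not been able to prove one.
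\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} A. Burungale and H.-S. Sun, \emph{Quantitative non-vanishing of Dirichlet $L$-values modulo $p$}, Math. Ann. 378 (2020), 339--358.

\bibitem{chen} J.-R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica 16 (1973), 157--176.

\bibitem{DLW} H. B. Daniels, \'A. Lozano-Robledo, and E. Wallace, \emph{Bounds of the rank of the Mordell--Weil group of Jacobians of hyperelliptic curves}, J. Th\'eor. Nombres Bordeaux 32 (2020), 231--258.

\bibitem{davis} D. Davis, \emph{Computing the number of totally positive circular units which are squares}, J. Number Theory 10 (1978), 1--9.

\bibitem{DDK} D. S. Dummit, E. P. Dummit, and H. Kisilevsky, \emph{Signature ranks of units in cyclotomic extensions of abelian number fields}, Pacific J. Math. 298 (2019), 285--298.

\bibitem{estes} D. R. Estes, \emph{On the parity of the class number of the field of $q$-th roots of unity}, Rocky Mountain J. Math. 19 (1989), 675--682.

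\bibitem{FW} B. Ferrero and L. C. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979), 377--395.

\bibitem{GM} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. 78 (1984), 127--130.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HB} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford 37 (1986), 27--38.

\bibitem{hooley} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. 225 (1967), 209--220.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{leopoldt} H.-W. Leopoldt, \emph{Zur Struktur der $l$-Klassengruppe galoisscher Zahlk\"orper}, J. Reine Angew. Math. 199 (1958), 165--174.

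\bibitem{metsankyla} T. Mets\"ankyl\"a, \emph{Some divisibility results for the cyclotomic class number}, Tatra Mt. Math. Publ. 11 (1997), 59--68.

\bibitem{nathanson} M. B. Nathanson, \emph{Additive Number Theory: The Classical Bases}, Graduate Texts in Mathematics 164, Springer, 1996.

\bibitem{openai} OpenAI, \emph{Primitive roots for every admissible integer base}, preprint, October 4, 2026, \texttt{github.com/openai/math}.

\bibitem{serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{stevenhagen} P. Stevenhagen, \emph{Class number parity for the $p$th cyclotomic field}, Math. Comp. 63 (1994), 773--784.

\bibitem{wash78} L. C. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\ZZ_p$-extension}, Invent. Math. 49 (1978), 87--97.

\bibitem{washbook} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

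\end{thebibliography}

\end{document}
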